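# Sharp Stability Thresholds for the Dynamic Broadcast Range-Assignment Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the dynamic broadcast range-assignment problem, points are inserted and deleted, and we must maintain transmission ranges $\rho(p)$ that let a source reach every point at small cost $\sum_p\rho(p)^\alpha$. An algorithm is *$k$-stable* if it changes at most $k$ ranges per update. De Berg, Sadhukhan and Spieksma gave a stable approximation scheme (SAS) in $\mathbb R^1$, proved that none exists in $\mathbb S^1$ or $\mathbb R^2$, and gave a 17-stable 12-approximation in $\mathbb R^2$. We strengthen their results in all three settings.

- In $\mathbb R^1$, we reduce the update time of the SAS from $O(n\log n)$ to $O(\log n)$.
- In $\mathbb S^1$, the threshold is exactly 2 for every $\alpha>1$. Ratio 2 is achievable with constant stability, and every smaller ratio requires stability $\Omega(n)$.
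- In $\mathbb R^2$ with $\alpha>2$, the optimal stability for ratio $c$ is $\Theta(n)$ if $c<2$, it is $\Theta(\log n)$ if $2<c<5$, and it is $O(1)$ if $c>7$. The lower bounds hold for every $\alpha>1$. The condition $\alpha>2$ is necessary: for $\alpha\le2$, some ratio above 2 requires polynomial stability.

## 1 Introduction

**The broadcast range-assignment problem.** Let $P$ be a finite set of points in a metric space, with a *source* $s\in P$. A point $p$ with range $\rho(p)$ can transmit to all points within distance $\rho(p)$. A range assignment is feasible if a message from $s$ can reach all of $P$. Its cost is $\sum_p\rho(p)^\alpha$ for a fixed $\alpha>1$, and $\mathrm{OPT}$ denotes the minimum cost. On the line, optimal solutions have a simple structure [5]. In the plane, a minimum spanning tree (MST) gives a 6-approximation for $\alpha\ge2$ [1], and contracting stars gives a better ratio [4].

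De Berg, Sadhukhan and Spieksma [3] introduced the dynamic version, in which points other than $s$ come and go. They call an algorithm a *SAS* if, for each $\varepsilon>0$, it maintains a $(1+\varepsilon)$-approximation with a number of range changes per update that depends only on $\varepsilon$. In $\mathbb R^1$ they obtain a SAS with the optimal stability $\Theta(\varepsilon^{-1/(\alpha-1)})$ and update time $O(n\log n)$. In $\mathbb S^1$ and $\mathbb R^2$ they show that some ratio above 1, namely $15/14$ for $\alpha=2$, requires linear stability. In $\mathbb R^2$ they give a 17-stable 12-approximation for $\alpha\ge2$. They ask for better bounds and for algorithms in $\mathbb S^1$. We are not aware of later improvements.

**Our contribution.** We use the model of [3]. Algorithms are deterministic and start from $P=\{s\}$, and an absent point has range zero. An algorithm is *$k(n)$-stable* if every update between sets of at most $n$ points changes at most $k(n)$ ranges. Running time is unrestricted unless stated, so ratio 1 is trivially achievable with stability $n$.

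- In Section 2 we give a SAS in $\mathbb R^1$ with optimal stability and $O(\log n)$ update time for fixed $\varepsilon$.
- In Section 3 we give an $O(1)$-stable 2-approximation in $\mathbb S^1$. We also show that every ratio below 2 requires stability $\Omega(n)$, both in $\mathbb S^1$ and in $\mathbb R^2$.
- Section 4 contains our main result. In $\mathbb R^2$ with $\alpha>2$, there is an $O(\log n)$-stable $(2+\varepsilon)$-approximation and an $O(1)$-stable $(7+\varepsilon)$-approximation. For $\alpha=2$ the first algorithm has ratio $10+\varepsilon$.
- In Section 5 we show that every ratio below 5 requires stability $\Omega(\log n)$ in $\mathbb R^2$. Thus for $\alpha>2$ neither the ratio 2 nor the stability $O(\log n)$ of our main algorithm can be improved. We also show that its guarantee cannot be extended to any $\alpha\le2$.

Several ingredients come from earlier work. Forcing a long path to change direction, and modifying a fixed assignment at few points, are ideas of [3]. Reorienting stars at the loss of a factor 2 appears in [4]. We also use heavy paths [12], shifted Z-orders [7], the shifting strategy [9], and the analysis of local search by separators [6, 11]. Local swaps were used to obtain a SAS for a coverage problem in [2].

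## 2 A faster stable approximation scheme in $\mathbb R^1$

A *gap* is a segment between consecutive points of $P$, and its *inner* endpoint is the one closer to $s$. Consider a pair $(p,r)$ with $p\in P$ and $r\ge|sp|$. A gap is *free* if it lies in $[p-r,p+r]$ but not between $s$ and $p$. All other gaps are *paid*. Put
$$\mathrm{val}(p,r)=r^\alpha+\sum_{g\text{ paid}}|g|^\alpha .$$
We obtain a feasible assignment by giving range $r$ to $p$ and range $|g|$ to the inner endpoint of each paid gap $g$. Here and throughout, a point that is given several ranges takes the largest.

The structure theorem of Caragiannis et al. [5], as stated in [3, Section 2.1], says that some optimal solution has this form, with distinct points paying for the distinct terms. This gives the following.

**Lemma 1** ([5]). *In $\mathbb R^1$ we have $\mathrm{OPT}=\min_{(p,r)}\mathrm{val}(p,r)$.*

Fix an integer $j\ge1$ and *mark* the $j$ longest free gaps, or all of them if there are fewer. The free gaps have total length at most $2r$, so each unmarked one has length at most $2r/j$. Hence
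$$\sum_{g\text{ free, unmarked}}|g|^\alpha\le(2r)^\alpha j^{1-\alpha}.\tag{1}$$
The algorithm of [3] finds the best pair. It suffices to examine a constant number of pairs.

**Theorem 2.** *There is a SAS in $\mathbb R^1$ with stability $k=O(\varepsilon^{-1/(\alpha-1)})$ and update time $O((\varepsilon^{-2}+k)\log n)$.*

*Proof.* Let $R^\alpha$ be the sum of $|g|^\alpha$ over all gaps, and let $(p^*,r^*)$ be an optimal pair. Its free gaps contribute at most $2(r^*)^\alpha$ to this sum, and $\mathrm{val}(s,0)=R^\alpha$. So $\mathrm{OPT}\le R^\alpha\le2\,\mathrm{OPT}$, and $|sp^*|\le r^*\le R$.

Cut $[s-R,s+R]$ into intervals of length $\varepsilon R$, starting from $s$. The candidates for $p$ are $s$ and, in each interval, the point closest to $s$. The candidates for $r$ are the multiples of $\varepsilon R$ up to $(1+2\varepsilon)R$. Some candidate pair has $p$ between $s$ and $p^*$, $|pp^*|\le\varepsilon R$, and $\varepsilon R\le r-r^*\le2\varepsilon R$. Every gap that is free for $(p^*,r^*)$ is free for this pair, so its value is $(1+O(\varepsilon))\mathrm{OPT}$.

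Take the best candidate pair and $j=\lceil\varepsilon^{-1/(\alpha-1)}\rceil$. Give range $r$ to $p$, and range $|g|$ to the inner endpoint of every unmarked gap $g$. By (1) the cost is $(1+O(\varepsilon))\mathrm{OPT}$. At most $j+1$ ranges differ from the assignment in which every gap is served by its inner endpoint. That assignment changes at two points or fewer per update, so the stability is at most $2j+4$.

Store the gaps in a balanced search tree with subtree sums of $|g|^\alpha$ and subtree maxima. Each of the $O(\varepsilon^{-2})$ candidates can then be evaluated, and each marked gap found, in $O(\log n)$ time. Rescaling $\varepsilon$ finishes the proof. ∎

## 3 The problem in $\mathbb S^1$

### 3.1 A stable 2-approximation

Distances are now measured along a circle. It is shown in [3, Section 4.1] that one can cut the circle at some gap $g_0$ so that the resulting instance in $\mathbb R^1$ has the same optimal cost.

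**Theorem 3.** *For every $\alpha>1$ there is an $O(1)$-stable 2-approximation algorithm in $\mathbb S^1$. For $\alpha=2$ it is 17-stable.*

*Proof.* Let $(p,r)$ be an optimal pair for the cut instance, and let $j=\lceil2^{(\alpha+1)/(\alpha-1)}\rceil$. Mark $g_0$ and the $j$ longest free gaps. Give range $r$ to $p$, and range $|g|$ to *both* endpoints of every unmarked gap $g$. This is feasible, and by (1) it costs at most
$$r^\alpha+2\sum_{g\text{ paid}}|g|^\alpha+2(2r)^\alpha j^{1-\alpha}\le2\,\mathrm{val}(p,r)=2\,\mathrm{OPT}.$$
At most $2j+3$ ranges differ from the assignment that gives each point the longer of its two gaps. That assignment changes at three points or fewer per update. So the stability is at most $4j+9$.

For $\alpha=2$ we can take $j=2$. Indeed, if the longest unmarked free gap has length $y$, then the sum in (1) is at most $y(2r-2y)\le r^2/2$. ∎

### 3.2 Ratios below 2 require linear stability

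All our lower bounds are built from wires and switches. A *wire* is a curve filled with points at most $\sigma$ apart, including its ends and bends. Giving these points range $\sigma$ carries a message in both directions, at cost $O(\sigma^{\alpha-1})$ per unit length. A *switch* is a segment or arc of length $D$ that joins two wires. It is *open* if its interior is empty, and we *close* it by inserting $t-1$ equally spaced points.

Each construction has a parameter $U$, and we set $D=(10U)^{1/\alpha}$. An assignment of cost below $10U$ then has all ranges smaller than $D$, so it cannot bridge an open switch. A closed switch can be traversed at cost $10Ut^{1-\alpha}$. Given $\theta\in(0,1/2)$, we fix the constant $t$ so that $10t^{1-\alpha}\le\theta/2$. We choose $\sigma$ so that all wires together cost at most $\theta U/2$.

The *chain* consists of $N+1$ wires of length 4, separated by $N$ empty *breaks* of length 1. For the chain we take $U=N$.

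- In $\mathbb R^2$ the chain lies on the $x$-axis. A parallel *source wire* containing $s$ lies at distance $D$ below it. Vertical switches join the source wire to the two ends of the chain.
- In $\mathbb S^1$, scaled to circumference $5N+4+2D$, the source wire is the single point $s$. The switches are the arcs from $s$ to the two ends of the chain.

In *state A* only the left switch is closed. *State B* is reached from A by closing the right switch and opening the left one. This takes fewer than $2t$ updates.

**Lemma 4.** *For every $\theta$ there is a $\beta>0$ with the following property. Suppose an algorithm changes at most $\beta N$ ranges per update and has cost below $10N$ in states A and B. Then in state A its ranges of size at least 1 cost at least $(2-\theta)N$ in total. In $\mathbb R^2$ this remains true if further points are placed vertically above the wires of the chain.*

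*Proof.* Give each point outside the source wire its coordinate $x(p)$ along the axis, or along the circle cut at $s$. Such a point *crosses* the break $[g,g+1]$ *forward* if $x(p)\le g$ and $x(p)+\rho(p)\ge g+1$. Backward crossings are defined symmetrically.

All ranges are smaller than $D$, so a message can leave the source wire only through the closed switch. Hence every break is crossed forward in state A and backward in state B.

A point that crosses $j\ge1$ breaks has $\rho(p)\ge1$ and $2\rho(p)\ge5j-4$. Therefore $j\le\rho(p)\le\rho(p)^\alpha$.

At most $2t\beta N$ points have different ranges in the two states. By Hölder's inequality, their ranges in state B sum to at most $(2t\beta N)^{1-1/\alpha}(10N)^{1/\alpha}$. This is at most $\theta N$ for small $\beta$, so these points make at most $\theta N$ crossings. The other backward crossings are already present in state A. Thus state A has at least $(2-\theta)N$ crossings, and the bound follows. ∎

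**Theorem 5.** *For all $\alpha>1$ and $c<2$, every $c$-approximation algorithm in $\mathbb S^1$ or $\mathbb R^2$ has stability $\Omega(n)$.*

*Proof.* Choose $\theta$ with $c(1+\theta)<2-\theta$. We can take $\sigma$ constant, so $n=O(N)$. In both states $\mathrm{OPT}\le(1+\theta)N$, so the algorithm pays less than $(2-\theta)N$. By Lemma 4, some update changes more than $\beta N$ ranges. ∎

## 4 The 2-dimensional problem: algorithms

In this section $\alpha\ge2$. We maintain a family of stars that nearly minimizes a cost function in which the source plays no role. This family changes by $O(1)$ stars per update. We then turn it into a range assignment, paying in advance for the reversal of heavy paths.

### 4.1 Stars and their cost

The *level* of a segment $e$ is $\ell(e)=\lceil\log_2|e|\rceil$. Let $G_i$ be the graph on $P$ whose edges are all pairs of level at most $i$. We write $\kappa(G)$ for the number of components of a graph $G$, ignoring directions.

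Let $T$ be the Euclidean MST of $P$, with ties broken by a fixed order. Its edges do not cross, its degree is at most 6, and an update changes $O(1)$ of its edges. Its edges of level at most $i$ span the components of $G_i$. Ambühl [1] proved that $\sum_{e\in T}|e|^\alpha\le6\,\mathrm{OPT}$. In particular, if a point set lies in a disk of radius $R$ and contains its center, then its MST satisfies
$$\textstyle\sum_e|e|^\beta\le6R^\beta\qquad\text{for every }\beta\ge2.\tag{2}$$

Fix an integer $m\ge2$. Hidden constants may depend on $\alpha$ and $m$ unless stated otherwise. We first construct a stable graph of candidate edges, using shifted Z-orders as in [7].

**Lemma 6.** *There is a graph $\Gamma\supseteq T$ on $P$, of maximum degree $\Delta=O(1)$, with the following properties.*

*(a) An update changes $O(1)$ edges of $\Gamma$.*

*(b) Every disk of radius $2^i$ meets $O(1)$ edges of level $i$.*

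*(c) For every integer $a$ there is a map $\pi_a:P\to P$ that moves points by at most $2^{a-m}$, such that $\pi_a(x)\pi_a(y)\in\Gamma$ whenever $2^a<|xy|\le2^{a+m}$.*

*Proof.* For each $\tau\in\{0,\frac13,\frac23\}$ take the system of grids whose level-$i$ cells are
$$2^i\big([0,1)^2+z+(-1)^i(\tau,\tau)\big),\qquad z\in\mathbb Z^2.$$
Within one system the grids are nested. Two points at distance less than $2^i/3$ share a level-$i$ cell in some system, because each coordinate separates them in at most one system.

For each system, fix an order of the plane in which every cell is an interval. If two consecutive points of $P$ share a cell, give both the level of their smallest common cell as a *label*. Each point has at most six labels, and an update changes $O(1)$ labels. Each cell is the smallest common cell of at most three consecutive pairs. So a disk of radius $2^i$ contains $O(1)$ points with label $i$.

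Let $\Gamma$ consist of $T$ and all pairs $uv$ such that both $u$ and $v$ have a label within $2m+1$ of $\ell(uv)$. For these pairs, (a), (b) and the degree bound follow from the preceding paragraph. For $T$, property (b) holds because its level-$i$ edges form a forest on the components of $G_{i-1}$, and only $O(1)$ of these components come near the disk.

For (c), suppose $x$ has a partner $y$ with $2^a<|xy|\le2^{a+m}$. In some system they share a cell $Q$ of level $a+m+2$. The cell $Q'$ of level $a-m-1$ that contains $x$ does not contain $y$. So some consecutive pair in $Q$ has exactly one point in $Q'$. Let $\pi_a(x)$ be this point; it has a label in $[a-m,a+m+2]$. Points without a partner stay fixed. For partners $x,y$, the segment $\pi_a(x)\pi_a(y)$ has level in $[a,a+m+1]$, so it belongs to $\Gamma$. ∎

A *star* $S$ consists of a center and a nonempty set of edges of $\Gamma$ at that center, whose levels differ by less than $m$. We direct these edges away from the center and call them *arcs*. If the longest arc has length $r$, then $S$ has *radius* $r$, *weight* $w(S)=r^\alpha$, and the level of that arc. Each edge of $\Gamma$ occurs in $O(1)$ stars.

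For a family $\mathcal S$ of stars, let $w(\mathcal S)$ be its total weight and $E$ the multiset of its arcs. Let $E_i$ consist of the arcs of level at most $i$. Choose $M\ge m$ with $\Delta2^{\alpha(1-M)}\le1/m$, and put $h=M+m$. Define
$$c_i=\kappa(G_{i-1}\cup E_{i+m})-\kappa(G_i\cup E_{i+m}),\qquad x_i=\sum_C\max(d_i(C)-1,\,0).$$
Here $C$ ranges over the components of $G_{i-m}\cup E_i$, and $d_i(C)$ counts the arcs with head in $C$ and level in $(i,i+M]$. Informally, $c_i$ counts connections that the stars fail to make, and $x_i$ counts arcs that run into each other. The cost function is $\Phi(\mathcal S)=\sum_i\varphi_i(\mathcal S)$, where
$$\varphi_i(\mathcal S)=\sum_{S\in\mathcal S\text{ of level }i}w(S)+2^{\alpha i}\big(2^{\alpha m}c_i+2^\alpha x_i\big).$$
Two properties follow from the definitions.

- **Locality.** The term $\varphi_i$ depends only on the stars with level in $[i-h,i+h]$ and on the components of $G_{i-m}$, $G_{i-1}$ and $G_i$.
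- **Smoothness.** Adding an arc or merging two components changes $c_i$ and $x_i$ by at most 1. Hence adding or removing a star $S$ changes $\Phi$ by $O(w(S))$.

### 4.2 From stars to ranges

**Lemma 7.** *Suppose $\mathcal S$ changes by $O(1)$ stars per update. Then we can maintain*

*(i) a feasible assignment of cost at most $7\,\Phi(\mathcal S)$ with stability $O(1)$, and*

*(ii) a feasible assignment of cost at most $(2+1/m)\,\Phi(\mathcal S)$ with stability $O(\log n)$.*

*Proof.* Give each arc $e$ the key $\ell(e)-m$, and each edge $e\in T$ the key $\ell(e)$. Let $\mathcal T$ be the minimum spanning tree of the multigraph $E\cup T$ under these keys. Ties are broken in favor of arcs, and then by a fixed order. An update changes $O(1)$ edges of $\mathcal T$.

The edges that $\mathcal T$ takes from $T$ are called *connectors*. By Kruskal's algorithm there are exactly $c_i$ connectors of level $i$. In both assignments, the center of each star gets the star's radius, and both ends of each connector get its length. This costs at most $w(\mathcal S)+2\sum_i2^{\alpha i}c_i$.

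For (i), take an MST of the points of each star $S$ and direct it toward the center. Give each tail the length of its edge. By (2) this adds at most $6w(S)$, and it makes the points of $S$ strongly connected. Hence $P$ is strongly connected. The cost and stability bounds follow.

For (ii), root $\mathcal T$ at $s$. An edge is *heavy* if the subtree of its lower end contains more than half of the subtree of its upper end, and *light* otherwise. The heavy edges partition $P$ into heavy paths. A path from the root has at most $\log_2n$ light edges.

A point $p$ is a *fork* if its parent edge and its heavy child edge both exist and are arcs with tail $p$. Its level is the smaller of their levels. On each heavy path that has forks, choose a fork of maximum level, breaking ties by a fixed order. Call this fork and its heavy child arc *exempt*.

An arc of $\mathcal T$ is *doubled* if it points upward, or if it is heavy and not exempt. Give the head of each doubled arc the length of that arc. Every edge of $\mathcal T$ can now be traversed downward, so the assignment is feasible.

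*Cost.* A point is the tail of at most two doubled arcs, and of two only if it is a non-exempt fork. Charging the longer arc at each tail to its star accounts for at most $w(\mathcal S)$. The shorter arcs cost at most $(2^\alpha-1)\sum_i2^{\alpha i}f_i$, where $f_i$ is the number of non-exempt forks of level greater than $i$. We claim that
$$f_i\le x_i+\#\{\text{connectors of level}>i-m\}+\#\{\text{arcs of level}>i+M\}.$$

On each heavy path, consider the segments between consecutive forks of level greater than $i$. There are $f_i$ segments in total, and they are edge-disjoint. Each starts with a downward arc and ends with an upward arc, both of level greater than $i$.

Suppose a segment contains no edge counted by the last two terms. Among its arcs of level greater than $i$, two consecutive ones point toward each other. Their heads lie in one component $C$ of $G_{i-m}\cup E_i$, and both arcs are counted by $d_i(C)$. A component $C$ arises in this way at most $\lfloor d_i(C)/2\rfloor\le\max(d_i(C)-1,0)$ times. This proves the claim.

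Summing geometric series, the shorter arcs cost at most
$$2^\alpha\sum_i2^{\alpha i}x_i+2^{\alpha m}\sum_i2^{\alpha i}c_i+\Delta2^{\alpha(1-M)}w(\mathcal S).$$
The total cost is therefore at most $(2+1/m)\Phi(\mathcal S)$.

*Stability.* It suffices to show that the set of doubled arcs changes by $O(\log n)$ elements. Compare the trees before and after an update. A point is *touched* if it is an end of an edge that lies in only one of them. A common edge is *dirty* if the subtree below it contains a touched point. A subtree without touched points is the same in both trees, so being dirty does not depend on the tree.

Let $X$ consist of the touched points and the ends of all dirty edges that are light in at least one tree. Then $|X|=O(\log n)$.

We claim that an edge $e$ with no end in $X$ is either heavy in both trees, or light in both with the same upper end. If $e$ is dirty, it is heavy in both. Otherwise $e$ has the same upper end $p$ in both trees. If the subtree of $p$ has no touched point, it is unchanged, and the claim holds. If it has one, then in each tree $p$ has a dirty child edge. That edge is heavy because $p\notin X$, so $e$ is light in both trees.

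Since $\mathcal T$ has bounded degree, only $O(\log n)$ edges join or leave the set of heavy edges or the set of light upward arcs. Moreover, a heavy path that avoids $X$ and its neighbors is a heavy path in both trees, with the same top. So it has the same exempt arc, and only $O(\log n)$ exempt arcs change. The doubled arcs are the light upward arcs together with the non-exempt heavy arcs, so the bound follows. ∎

### 4.3 A cheap family of stars exists

**Lemma 8.** *We have $\min\Phi\le(1+O(1/m))\mathrm{OPT}$ for $\alpha>2$, and $\min\Phi\le(5+O(1/m))\mathrm{OPT}$ for $\alpha=2$. The hidden constants depend only on $\alpha$.*

*Proof.* Let $\rho$ be optimal. For each $p$ with $\rho(p)>0$, let $P_p$ be the set of points within its range, and let $T_p$ be an MST of $P_p$. Let $z_b$ be the total number of edges of level at least $b$ in the trees $T_p$.

Choose a residue class modulo $m$ uniformly at random, and call its members *cuts*. For consecutive cuts $a$ and $b=a+m$, we build stars whose arcs have levels in $(a,b]$.

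*Construction.* Call the components of $G_a$ *nodes*. Form a directed graph on the nodes as follows, ignoring loops.

- If $2^a<\rho(p)\le2^{b-1}$, include the arcs from $p$ to the points of $P_p$.
- If $\rho(p)>2^{b-1}$, include both directions of every edge of $T_p$ of level at most $b-1$. These edges split $P_p$ into parts. In each part not containing $p$, declare the node of one point *special*.

The node of $s$ is special as well, so there are at most $z_b+1$ special nodes. By induction along the optimal broadcast, every node is reachable from a special node. Choose a spanning forest of arborescences rooted at the special nodes.

Replace each of its arcs $(x,y)$ by $(\pi_a(x),\pi_a(y))$. The new arc lies in $\Gamma$ and joins the same two nodes. Its level is in $(a,b]$, and it is longer by a factor of at most $1+2^{1-m}$. Arcs of the first kind that come from the same $p$ form one star. Every other arc forms a star by itself.

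Finally, add at most $z_b$ edges of $T$ with levels in $(a,b]$, so that the forest spans each component of $G_b$. They are directed arbitrarily and form one-arc stars.

Let $\mathcal S$ be the union of these families over all cuts. For every cut $b$, the set $E_b$ is a spanning forest of $G_b$. In particular $E$ is a spanning tree of $P$.

*The terms $c_i$ and $x_i$.* Every interval $[i,i+m]$ contains a cut, so $c_i=0$. Now let $a\le i<b$. Since $G_{i-m}\subseteq G_a$, the components of $G_{i-m}\cup E_i$ are those of $E_i$. Contracting them in $E$ gives a directed tree. In a directed tree, the sum of $\max(\text{indegree}-1,0)$ is one less than the number of vertices of indegree zero. Each such vertex contains a special node, so $x_i\le z_b$.

Hence the terms $x_i$ and the added edges of $T$ contribute $O(\sum_{\text{cuts }b}2^{\alpha b}z_b)$ to $\Phi$. By (2), the expectation of this sum is
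$$\frac1m\sum_p\sum_{e\in T_p}\sum_{b\le\ell(e)}2^{\alpha b}=O(\mathrm{OPT}/m).$$

*The remaining weight.* We ignore the factor $(1+2^{1-m})^\alpha=1+O(1/m)$. Each $p$ yields at most one star of the first kind, of weight at most $\rho(p)^\alpha$. Each edge of $T_p$ is used at most once, and only if its length is at most $t_p$. Here $t_p$ is the largest number $2^{b-1}<\rho(p)$ with $b$ a cut. For every fixed $\gamma>0$, the expectation of $(t_p/\rho(p))^\gamma$ is $O(1/m)$.

If $\alpha>2$, these edges weigh at most $6t_p^{\alpha-2}\rho(p)^2$ by (2). In expectation this is $O(\rho(p)^\alpha/m)$.

If $\alpha=2$, we use an area argument as in [8]. Let $A(u)$ be the area of the union of the radius-$u$ disks around $P_p$. The derivative of $A$ is the perimeter of the union, which is at least $2\pi u$ per component by the isoperimetric inequality. The number of components exceeds the number of edges of $T_p$ longer than $2u$. Integrating gives
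$$\sum_{e\in T_p,\ |e|\le t_p}\frac{\pi|e|^2}4\le A(t_p/2)\le\pi\big(\rho(p)+t_p/2\big)^2 .$$
So these edges have expected weight at most $(4+O(1/m))\rho(p)^2$.

Summing over $p$ and taking the best residue class proves the lemma. ∎

### 4.4 Maintaining a cheap family

We first treat a bounded number of levels. Fix constants $L$ and $0<\eta\le1$. A *window* is an interval $I$ of at most $L$ levels, together with a *context* $\mathcal C$. Let $I^+$ be $I$ extended by $2h$ levels on each side. The context is a family of stars with levels in $I^+\setminus I$.

A *solution* of the window is a family $\mathcal S$ of stars with levels in $I$. Its value $F(\mathcal S)$ is the sum of $\varphi_i(\mathcal C\cup\mathcal S)$ over all $i$ within distance $h$ of $I$. Its *excess* is $F(\mathcal S)-\min F$.

Let $N$ be $|\mathcal C|$ plus the number of edges of $T$ with level in $I^+$. Let $\omega=2^{\alpha\min I^+}$. The *tolerance* of the window is $\eta\omega N$, and a solution is *good* if its excess is at most the tolerance. Constants may now also depend on $L$ and $\eta$.

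**Lemma 9.** *There is a constant $k_0$ such that any solution that is not good can be improved by $\Omega(\omega)$ by adding and removing at most $k_0$ stars.*

*Proof.* Rescale so that $\min I^+=0$ and $\omega=1$. Let $\mathcal S$ have excess $X>\eta N$, and let $\mathcal O$ be an optimal solution. We have $F(\emptyset)=O(N)$, and every star has weight $\Omega(1)$. Hence $N+|\mathcal O|+|\mathcal S|=O(X)$.

*Reduction to $O(X)$ objects.* Let $Q\subseteq P$ be a maximal set with pairwise distances greater than $1/4$. Snap each point to a nearest point of $Q$. Arcs and edges keep their original levels, and stars keep their weights. Let $T_Q$ consist of the edges of length at most 1 in an MST of $Q$.

Each point lies in the same component of $G_0$ as its image, and $T_Q\subseteq G_0$. An edge of length at most $1/2$ snaps to a pair at distance at most 1, which is connected in $T_Q$. So for $j\ge0$, the components of $G_j$ are given by $T_Q$ and the snapped edges of $T$ with level in $[0,j]$. As $F$ involves only graphs $G_j$ with $j\ge0$, we can evaluate it after snapping.

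The *active objects* are the snapped stars of $\mathcal C\cup\mathcal S\cup\mathcal O$ and the snapped edges of $T$ with level in $I^+$. There are $O(X)$ of them. By Lemma 6(b) and the separation of $Q$, each meets $O(1)$ other active objects and $O(1)$ edges of $T_Q$.

A *terminal* is a vertex of an active object, or an end of an edge of $T_Q$ that meets an active object. Repeatedly delete from $T_Q$ the non-terminals of degree at most 1. Cut what remains at the terminals and at the vertices of degree at least 3. This yields $O(X)$ paths. We count them as objects too, and treat each as a single edge between its ends. None of this changes $F$.

Two paths can meet only at their ends, and a path that meets an active object is a single edge of $T_Q$. So the intersection graph of all objects is a string graph of bounded degree.

*Partition.* Matoušek [10] proved that a string graph with $e\ge2$ edges has a set of $O(\sqrt e\log e)$ vertices whose removal leaves components with at most two thirds of the vertices each. Apply this recursively. For any $\zeta>0$ we obtain a set $Z$ of at most $\zeta X$ objects whose removal leaves components of size at most $k_0=k_0(\zeta)$. Call these components *regions*.

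*Exchange.* The formula for $F$ makes sense for any set $V$ of objects, if $G_j$ is replaced by the paths in $V$ and the edges of $T$ in $V$ of level at most $j$. Write $F[V]$ for its value. This function is additive over vertex-disjoint sets, and one object changes it by $O(1)$.

Let $\mathcal B$ consist of the paths, the active edges of $T$ and the context. For a region $R$, put
$$g_R=F[R\cap(\mathcal B\cup\mathcal S)]-F[R\cap(\mathcal B\cup\mathcal O)].$$
Then $\sum_Rg_R\ge X-O(|Z|)$.

Let $z_R$ be the number of objects of $Z$ that meet $R$. After they are deleted, $R$ shares no vertex with any other object. So replacing $\mathcal S\cap R$ by $\mathcal O\cap R$ in $\mathcal S$ decreases $F$ by at least $g_R-O(z_R)$. The degree bound gives $\sum_Rz_R=O(|Z|)$.

These decreases therefore sum to at least $X-O(\zeta X)$, which is at least $X/2$ for small $\zeta$. There are $O(X)$ regions, so one of them gives a decrease of $\Omega(1)$. ∎

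Optimizing disjoint windows independently would lose too much at their boundaries. We therefore use two staggered layers of windows.

**Lemma 10.** *For every $\varepsilon>0$ we can maintain a family $\mathcal S$ with $\Phi(\mathcal S)\le\min\Phi+\varepsilon\,\mathrm{OPT}$ that changes by $O(1)$ stars per update.*

*Proof.* Let $J$ be a large integer and $L=2h(2J+1)$. Split the levels into blocks $I_j$ of length $L$. Split each block into $2J+1$ *zones* of $2h$ levels, and let $Z_j$ be the middle zone of $I_j$.

- In the first layer we maintain a good solution $\mathcal A_j$ of the window $I_j$ with empty context.
- In the second layer we maintain a good solution of the window $I_j'$ consisting of the levels strictly between $Z_j$ and $Z_{j+1}$. Its context consists of the stars of $\mathcal A_j\cup\mathcal A_{j+1}$ with level in $Z_j\cup Z_{j+1}$.

The family $\mathcal S$ is the union of the second-layer solutions and their contexts. Initially all solutions are empty.

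*Stability.* Suppose $q$ is inserted or deleted. A window is *affected* if $I^+$ contains the level of an edge that enters or leaves $T$ or $\Gamma$, or if its context changes.

An unaffected window keeps its available stars, its value of $N$ and its function $F$. To see the last point, let $i$ be within $h$ of $I$, and consider the MST of the set containing $q$. None of its edges at $q$ has level in $[i-m,i]$. So for $i-m\le j\le i$, the neighbors of $q$ along edges of level at most $j$ are pairwise within distance $2^j$. Hence $q$ does not influence how $G_j$ partitions the other points. Also, $q$ is isolated in all of these graphs or in none. Thus $\varphi_i$ is unchanged.

We process the first layer and then the second. In the first layer $O(1)$ windows are affected. In each of them, $O(1)$ stars appear or cease to exist, each partition $G_j$ changes by $O(1)$ merges or splits, and $N$ changes by $O(1)$. We discard the stars that ceased to exist. By smoothness, the excess is now at most the tolerance plus $O(\omega)$. By Lemma 9, a constant number of best exchanges of at most $k_0$ stars makes the solution good again.

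This changes $O(1)$ context stars in total, and each such change alters $F$ by $O(\omega)$. So the same argument applies to the second layer.

*Cost.* In the rest of the proof, hidden constants do not depend on $J$ or $\eta$. By Ambühl's bound, $\Phi(\emptyset)=O(\mathrm{OPT})$, and the first-layer tolerances sum to $O(\eta\,\mathrm{OPT})$. Comparing each $\mathcal A_j$ with the empty solution gives $\sum_jw(\mathcal A_j)=O(\mathrm{OPT})$. Every context star has weight $\Omega(\omega)$, so the second-layer tolerances also sum to $O(\eta\,\mathrm{OPT})$.

Let $\mathcal S^*$ minimize $\Phi$; then $w(\mathcal S^*)=O(\mathrm{OPT})$. In each block choose a zone $Y_j$ below $Z_j$ and a zone $Y_j'$ above $Z_j$, each carrying the least possible weight of $\mathcal A_j\cup\mathcal S^*$. Delete the stars in these zones from $\mathcal A_j$ and from $\mathcal S^*$. The deleted weight is $O(\mathrm{OPT}/J)$ in total.

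What remains of $\mathcal A_j$ has a lower, a middle and an upper part. Call the middle part, between $Y_j$ and $Y_j'$, $\mathcal A_j^{\rm mid}$. What remains of $\mathcal S^*$ splits into parts $\mathcal S_j^{\rm mid}$ between $Y_j$ and $Y_j'$, and parts $\mathcal S_j^{\rm out}$ between $Y_j'$ and $Y_{j+1}$.

Put $\Psi=\Phi-\Phi(\emptyset)$. By locality, $\Psi$ is additive over families separated by an empty zone. On the solutions of a first-layer window, $\Psi$ differs from $F$ by a constant. Compare the good solution $\mathcal A_j$ with the solution formed by its lower part, its upper part and $\mathcal S_j^{\rm mid}$. By smoothness, summing over $j$ gives
$$\sum_j\Psi(\mathcal A_j^{\rm mid})\le\sum_j\Psi(\mathcal S_j^{\rm mid})+O(\eta+1/J)\,\mathrm{OPT}.$$
Hence $\mathcal H=\bigcup_j(\mathcal A_j^{\rm mid}\cup\mathcal S_j^{\rm out})$ satisfies $\Phi(\mathcal H)\le\Phi(\mathcal S^*)+O(\eta+1/J)\,\mathrm{OPT}$.

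The families $\mathcal H$ and $\mathcal S$ agree on all zones $Z_j$. Every level is within $h$ of exactly one interval $I_j'$. So for both families, $\Phi$ is the sum of the values of the second-layer windows. As $\mathcal S$ is good in each of these windows, $\Phi(\mathcal S)\le\Phi(\mathcal H)+O(\eta\,\mathrm{OPT})$. It remains to take $J$ large and $\eta$ small. ∎

Choosing $m$ large and combining Lemmas 7, 8 and 10 gives our main result.

**Theorem 11.** *Let $\varepsilon>0$ be fixed. In $\mathbb R^2$ with $\alpha>2$, there is an $O(\log n)$-stable $(2+\varepsilon)$-approximation algorithm and an $O(1)$-stable $(7+\varepsilon)$-approximation algorithm. For $\alpha=2$ there is an $O(\log n)$-stable $(10+\varepsilon)$-approximation algorithm.*

## 5 The 2-dimensional problem: lower bounds

Theorem 5 shows that the ratio 2 in Theorem 11 cannot be lowered. We now show that the logarithmic stability and the condition $\alpha>2$ are needed as well. We use the wires and switches of Section 3.2.

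### 5.1 Ratios below 5 require logarithmic stability

**Theorem 12.** *For all $\alpha>1$ and $c<5$, every $c$-approximation algorithm in $\mathbb R^2$ has stability $\Omega(\log n)$.*

*Proof.* Choose $\theta$ with $c(1+\theta)\le5-\theta$, and let $U=H$ be a large integer. Take a complete 4-ary tree whose internal nodes, called *junctions*, have depths $0,\dots,H-1$. Its edges are drawn as wires, and an extra *root wire* serves as the parent wire of the root.

A junction of depth $j$ has a center $z$ and a radius $r_j=4^{-j/\alpha}$. Inside the *junction disk* of radius $2D$ around $z$, the parent wire runs straight up from $z$. The four child wires start at distance $r_j$ from $z$ and run radially outward, in the directions $180^\circ$, $240^\circ$, $300^\circ$ and $360^\circ$. These five wires are pairwise at distance at least $r_j$.

The leaf wires end at distance $D$ above a horizontal source wire. So does the root wire, which is led around the tree. Each of them is joined to the source wire by a switch. By scaling up a layered drawing we can ensure the following.

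- The junction disks are disjoint, and each meets only its own five wires.
- Points on different wires are at distance at least $D$, unless they lie in a common junction disk.
- Each switch is at distance at least $D$ from all wires except the two that it joins.
- The total length is $2^{O(H)}$, so that $n=2^{O(H)}$.

In state A only the root switch is closed. Giving each center its radius shows that $\mathrm{OPT}\le(1+\theta)H$. For a leaf $\lambda$, state $B_\lambda$ is reached from A by closing the switch of $\lambda$ and opening the root switch. In that state $\mathrm{OPT}\le(1+\theta)H+\sum_j4^{-j}\le2H$. So in all these states the algorithm pays less than $10H$, and all its ranges are smaller than $D$.

In state A, the message must enter the subtrees below every junction. So the parent wire of a depth-$j$ junction has a point of range at least $r_j$ in the junction disk. These points cost at least $H$ together.

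Call a child wire of a depth-$j$ junction *ready* if it has a point of range at least $r_j$ in the disk of that junction. Let $y_j$ be the fraction of the $4^{j+1}$ such wires that are ready in state A. Then
$$H+4\sum_jy_j\le(5-\theta)H,\qquad\text{so}\qquad\sum_j(1-y_j)\ge\theta H/4 .$$
By averaging, some leaf $\lambda$ has at least $\theta H/4$ child wires on its path to the root that are not ready in state A.

In state $B_\lambda$, the message must leave each subtree containing $\lambda$ through the junction above it. So all child wires on this path are ready. Fewer than $2t$ updates have therefore changed at least $\theta H/4=\Omega(\log n)$ ranges. ∎

### 5.2 The threshold exceeds 2 when $\alpha\le2$

When $\alpha\le2$, one large range can do the work of many small ranges that make up a constant fraction of the cost. A stable algorithm must keep these small ranges in reserve.

**Theorem 13.** *For $1<\alpha\le2$, every $(2+2^{-13})$-approximation algorithm in $\mathbb R^2$ has stability $n^{\Omega(1)}$. For $\alpha=2$ the bound is $\Omega(\sqrt n)$.*

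*Proof.* Let $\xi=2^{-11}$ and $\theta=\xi/16$. For a large integer $\mu$, take the chain with $N=\mu^2$, and put $g=(\xi/\mu^2)^{1/\alpha}$. Since $\alpha\le2$, we have $g<1/(4\mu)$.

At each break we add a *comb*, described with the left end $u$ of the break as origin. It has $\mu$ vertical wires of height $1/2$, attached to the chain at $x=-i/(2\mu)$ for $1\le i\le\mu$. It also has $\mu^2$ *probes*, at the points
$$\Big(-\frac i{2\mu}+g,\ \frac j{2\mu}\Big),\qquad1\le i,j\le\mu.$$
We let the wires contain the point at distance $g$ to the left of each probe. No point is closer to a probe than this.

We have $n=\mu^{O(1)}$. For $\alpha=2$ we can take $\sigma=\Theta(1/\mu)$, which gives $n=O(\mu^4)$. Suppose the algorithm changes at most $\min(\beta,1/(4t))\,\mu^2$ ranges per update, with $\beta$ from Lemma 4.

Range 1 at $u$ crosses the break and reaches all probes of its comb. So $\mathrm{OPT}\le(1+\theta)N$ in state A, and $\mathrm{OPT}\le(2+\theta)N$ in state B. By Lemma 4, the ranges of size at least 1 cost at least $(2-\theta)N$ in state A.

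Now consider a different continuation from A. State C is reached by inserting $t-1$ equally spaced points into every break. Serving each probe from its nearest point shows that $\mathrm{OPT}\le2\xi N$ in state C. So the algorithm pays at most $6\xi N$ there.

A range $\rho\ge1/(4\mu)$ reaches at most $64\mu^2\rho^\alpha$ probes. Indeed, if $\rho\le1$, it reaches at most $(4\mu\rho+1)^2\le64\mu^2\rho^2$ probes, and $\rho^2\le\rho^\alpha$. If $\rho>1$, it meets at most $3\rho$ combs. Together, such ranges reach at most $384\xi\mu^2N\le\mu^2N/4$ probes in state C.

A smaller range reaches at most one probe. Hence at least $3\mu^2N/4$ points have a range in $[g,1/(4\mu))$ in state C. Going from A to C takes fewer than $tN$ updates, which change at most $\mu^2N/4$ ranges. So at least $\mu^2N/2$ of these ranges are already present in state A, where they cost at least $\xi N/2$.

The ratio in state A is therefore at least
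$$\frac{2-\theta+\xi/2}{1+\theta}>2+\frac\xi4=2+2^{-13},$$
a contradiction. Thus the stability is $\Omega(\mu^2)$. ∎

## 6 Concluding remarks

On the circle, the optimal order of stability is now known for every ratio $c>1$ and every $\alpha>1$. In the plane with $\alpha>2$, it is known for all $c$ outside $\{2\}\cup[5,7]$. The best ratio for constant stability lies between 5 and 7, and we have not determined it.

For $\alpha\le2$ the planar picture is less complete. For $\alpha=2$, the best ratio for logarithmic stability is strictly greater than 2 and at most 10. For constant stability it is at least 5, and we do not improve the upper bound of 12 from [3]. For $\alpha<2$ we prove only lower bounds. Finally, the constants in Theorem 11 grow very quickly as $\varepsilon$ decreases, and it would be interesting to find their true order.
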